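\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Emin[1]{\mathcal E^{#1}_{\mathrm{min}}}
\newcommand{\tn}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1
    \vert\kern-0.25ex\vert\kern-0.25ex\vert}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}{\Large \bf
The inverse function theorem and Sheffer homeomorphisms in nuclear Fr\'echet spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
\begin{center}
{\bf Abstract}
\end{center}
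\noindent
Finkelshtein, Kondratiev, Lytvynov, Oliveira and Streit (2019) carried Grabiner's theorem on Sheffer operators over to complex nuclear spaces. They assumed that both the power series in the generating function and its compositional inverse are quasi-holomorphic, and they asked whether the second assumption follows from the first. We show that the answer depends on the space. It is negative for $\mathcal S$, for $\mathcal D$, and for every infinite dimensional countably-Hilbert nuclear space with the bounded approximation property. Our main result goes in the opposite direction. Every infinite dimensional countably-Hilbert nuclear space, in particular the Schwartz space, contains an infinite dimensional closed subspace $\Phi$ in which the inverse function theorem holds for all holomorphic mappings, under the sole hypothesis that the derivative at one point is invertible. On $\Phi'$, Grabiner's theorem is valid with its original assumptions. As a by-product, every infinite dimensional countably-Hilbert nuclear space has a closed subspace without the bounded approximation property.
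}

\section{Introduction}

A sequence $(s_n)_{n=0}^\infty$ of monic polynomials on $\mathbb C$ is a {\it Sheffer sequence} when
$$\sum_{n=0}^\infty \frac{u^n}{n!}\,s_n(z)=\frac{\exp[za(u)]}{r(a(u))}$$
for some formal power series $a(u)=u+\dotsb$ and $r(u)=1+\dotsb$. Its {\it Sheffer operator} $\mathfrak S$ sends $z^n$ to $s_n(z)$. Write $\Emin\alpha(\mathbb C)$ for the space of entire functions whose growth is at most of order $\alpha$ and minimal type. The basic analytic fact about $\mathfrak S$ is due to Grabiner.

\begin{theorem}[\cite{Grabiner}]\label{grabiner}
If $a$ and $r$ are holomorphic near zero and $0\le\alpha\le1$, then $\mathfrak S$ extends to a linear self-homeomorphism of $\Emin\alpha(\mathbb C)$.
\end{theorem}

The operator $\mathfrak S^{-1}$ is governed by the compositional inverse of $a$. Theorem~\ref{grabiner} needs no assumption on this inverse because of the inverse function theorem.

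White noise analysis uses Sheffer sequences on the dual $\Phi'$ of a nuclear space $\Phi$, see \cite{FKLO}. The standard choices of $\Phi$ are the Schwartz space $\mathcal S$ and the space $\mathcal D$ of compactly supported smooth functions. The role of $a$ is then played by a formal power series $A(\xi)=\xi+\dotsb$ from $\Phi$ to $\Phi$. Finkelshtein, Kondratiev, Lytvynov, Oliveira and Streit \cite{FKLOS} proved the analog of Theorem~\ref{grabiner} for $\Emin\alpha(\Phi')$, assuming that $A$ {\it and} its compositional inverse $B$ are quasi-holomorphic (Definition~\ref{qh} below). Whether the assumption on $B$ is redundant was left as an open problem \cite[Remark~3.4]{FKLOS}.

Behind this problem lies a basic question of infinite dimensional analysis: can the inverse function theorem hold in an infinite dimensional nuclear Fr\'echet space? An estimate for one norm of $A(\xi)$ generally involves a stronger norm of $\xi$, and this loss accumulates under iteration. The standard inversion theorems therefore put extra conditions on the mapping. The Nash--Moser theorem \cite{Hamilton} and Ekeland's theorem \cite{Ekeland} require estimates for an inverse of the derivative on a whole neighborhood. Yamamuro's theorem requires a system of norms in which there is no loss, which is very restrictive in spaces of smooth functions \cite{Hiltunen}. For differentiable homeomorphisms of non-normable Fr\'echet spaces, even the differentiability of the inverse fails \cite{Prostov}.

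Some other parts of Banach space calculus are known to survive in special spaces. Lobanov \cite{Lobanov1,Lobanov2} found non-normable Fr\'echet spaces in which every operator has an exponential and Picard's theorem holds. Bonet \cite{Bonet}, answering a question of \.Zelazko, gave incomplete metrizable spaces and complete (DF)-spaces on which every linear operator is without loss in suitable seminorms. Very recently, J.~Bonet and P.~Bonet \cite{BB} used James-type sequence spaces to build a non-normable Fr\'echet space on which every operator is a scalar plus a bounded operator. We are not aware of an infinite dimensional nuclear Fr\'echet space in the literature for which the inverse function theorem has been proved.

Our main result (Theorem~\ref{main}) shows that such spaces are abundant: {\it Every infinite dimensional countably-Hilbert nuclear space contains an infinite dimensional closed subspace $\Phi$ in which every holomorphic mapping with an invertible derivative at a point is biholomorphic near that point.} We prove more: every holomorphic mapping of $\Phi$ acts locally without loss in arbitrarily strong norms. For this space the problem of \cite{FKLOS} has a positive answer, and Theorem~\ref{grabiner} holds on $\Phi'$ as it stands (Corollary~\ref{sheffer}).

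For the usual spaces the answer is negative (Theorem~\ref{negative}): {\it On every infinite dimensional countably-Hilbert nuclear space with the bounded approximation property, there is a quadratic polynomial $A$ whose inverse is not quasi-holomorphic and whose Sheffer operator is not a homeomorphism of $\Emin1(\Phi')$.} For $\mathcal S$ and $\mathcal D$ we give an explicit example. Together, the two theorems show that $\mathcal S$ has a closed subspace without the bounded approximation property. The classical nuclear spaces without this property \cite{Dubinsky,Vogt} rest on a failure of countable normability, which cannot occur inside $\mathcal S$.

The space $\Phi$ is cut out of a very lacunary K\"othe space by linear equations. In the K\"othe space a holomorphic mapping is almost triangular, but the diagonal of its derivative may be unbounded. Our equations tie the diagonal coefficients on a whole interval of coordinates to one coefficient in the next interval, and this makes them bounded. The equations themselves create a loss of norms. They are arranged in such an order that this loss cannot be iterated.

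The construction owes several ideas to earlier work. Lacunary K\"othe spaces go back to Dragilev \cite{Dragilev}, and the extraction of K\"othe subspaces to Bessaga, Pe\l czy\'nski and Rolewicz \cite{BPR}. That three norms in general position restrict the operators on a space is the idea of Mityagin and Zobin \cite{MZ}. The gluing of consecutive intervals was suggested by the construction of prequojections in \cite{BDH}.

Section~\ref{prelim} contains definitions and four auxiliary propositions, whose proofs are deferred to the Appendix. In Section~\ref{ift} we state the main theorem, construct the space, and give the proof. Section~\ref{counter} is devoted to counterexamples.

\section{Holomorphic mappings on nuclear spaces}\label{prelim}

\subsection{Quasi-holomorphic series and Sheffer operators}

As in \cite{FKLOS}, a nuclear space is a projective limit $\Phi=\bigcap_{\tau}\mathcal H_\tau$ of complexified real separable Hilbert spaces. We call it {\it countably-Hilbert} if these spaces form a sequence $\mathcal H_0\supset\mathcal H_1\supset\dotsb$ with increasing norms and Hilbert--Schmidt embeddings. A closed subspace that is stable under complex conjugation is again of this kind: take its closures in the $\mathcal H_p$. A mapping is {\it holomorphic} if it is continuous and G\^ateaux holomorphic \cite{Dineen}.

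\begin{definition}\label{qh}
Let $F=\sum_{m\ge0}F_m$ be a formal series of continuous $m$-homogeneous polynomials between locally convex spaces $Y$ and $\Phi$. We call $F$ {\it quasi-holomorphic} if, for every continuous seminorm $\|\cdot\|$ on $\Phi$, there is a continuous seminorm $\|\cdot\|'$ on $Y$ with $\|F_m(x)\|\le(\|x\|')^m$ for all $m\ge1$ and $x\in Y$.
\end{definition}

By the Cauchy inequalities, the Taylor series at zero of a holomorphic mapping is quasi-holomorphic.

\begin{proposition}\label{same}
If $Y=\Phi$ is nuclear, Definition~\ref{qh} is equivalent to \cite[Definition~2.7]{FKLOS}: for each $\tau$ there are $\tau'$ and $c$ such that $\xi^{\otimes m}\mapsto F_m(\xi)$ defines an operator $\mathcal H_{\tau'}^{\odot m}\to\mathcal H_\tau$ of norm at most $c^m$ for all $m\ge1$.
\end{proposition}

Let $A(\xi)=\xi+\sum_{m\ge2}A_m(\xi)$ be a formal series from $\Phi$ to $\Phi$, let $B=\sum_{m\ge1}B_m$ be its compositional inverse, and let $\rho=1+\dotsb$ be a scalar series. The Sheffer sequence and the Sheffer operator of $(A,\rho)$ are defined by
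$$\sum_{n=0}^\infty\frac1{n!}\langle S^{(n)}(\omega),\xi^{\otimes n}\rangle=\frac{\exp\langle\omega,A(\xi)\rangle}{\rho(A(\xi))},\qquad \mathfrak S\langle\omega^{\otimes n},\varphi^{(n)}\rangle=\langle S^{(n)}(\omega),\varphi^{(n)}\rangle.$$
By \cite[Theorem~2.8]{FKLOS}, for $\alpha>0$ the space $\Emin\alpha(\Phi')$ consists of the functions $\sum_n\langle\omega^{\otimes n},\varphi^{(n)}\rangle$ for which all the norms
\begin{equation}\label{Enorms}
\sum_{n=0}^\infty(n!)^{1/\alpha}\,2^{ln}\|\varphi^{(n)}\|_{\mathcal H_\tau^{\odot n}}
\end{equation}
are finite, and these norms give its topology. The space $\Emin0(\Phi')$ is the projective limit over $\alpha>0$.

\begin{theorem}[{\cite[Theorem~3.3]{FKLOS}}]\label{source}
If $\rho$ is holomorphic near zero and both $A$ and $B$ are quasi-holomorphic, then $\mathfrak S$ extends to a linear self-homeomorphism of $\Emin\alpha(\Phi')$ for every $\alpha\in[0,1]$.
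\end{theorem}

The counterexamples will use a simple necessary condition.

\begin{proposition}\label{necessary}
Let $\rho=1$ and $\alpha\in[0,1]$, and suppose that $\mathfrak S$ extends to a self-homeomorphism of $\Emin\alpha(\Phi')$. Then for each $\tau$ there are $\tau'$ and constants $c_m$ with $\|B_m(\xi)\|_{\mathcal H_\tau}\le c_m\|\xi\|_{\mathcal H_{\tau'}}^m$ for all $m$. If $\alpha=1$, then $B$ is quasi-holomorphic.
\end{proposition}

\subsection{Rapidly growing norms}

\begin{proposition}\label{vectors}
Let $\Psi=\bigcap_p\mathcal H_p$ be an infinite dimensional countably-Hilbert nuclear space and let $Z$ be a subspace of finite codimension in its real part. For any $a>0$ and $N\in\N$ there is $e\in Z$ such that
$$\|e\|_{\mathcal H_0}=1,\qquad\|e\|_{\mathcal H_1}>a,\qquad\|e\|_{\mathcal H_{p+1}}>\exp\|e\|_{\mathcal H_p}\quad(1\le p<N).$$
\end{proposition}

\begin{proposition}\label{converge}
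Let $\Phi$ be a Fr\'echet space with increasing fundamental norms $\|\cdot\|_p$ such that, for all $p$ and $\varepsilon\in(0,1)$,
\begin{equation}\label{interp}
\|y\|_p\le c_{p,\varepsilon}\|y\|_0^{1-\varepsilon}\|y\|_{p+1}^\varepsilon,\qquad y\in\Phi.
\end{equation}
Let $F$ be a quasi-hol\-o\-mor\-phic series from a Fr\'echet space $Y$ to $\Phi$, and let $\|\cdot\|'$ be a continuous seminorm on $Y$ with $\|F_m(x)\|_0\le(\|x\|')^m$ for $m\ge1$. Then $F$ converges to a holomorphic mapping on $\{\|x\|'<1\}$.
\end{proposition}

\section{The inverse function theorem}\label{ift}

\subsection{Statement of the result}

\begin{theorem}\label{main}
Every infinite dimensional countably-Hilbert nuclear space $\Psi$ contains an infinite dimensional closed subspace $\Phi$, stable under complex conjugation, with the following properties.

{\rm (i)} Every quasi-holomorphic series from a Fr\'echet space to $\Phi$ converges to a holomorphic mapping near zero.

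{\rm (ii)} Let $F$ be a holomorphic mapping from a neighborhood of zero in $\Phi$ to $\Phi$. Then every continuous seminorm on $\Phi$ is dominated by a continuous norm $\tn\cdot$ for which there is a constant $c$ with
$$\tn{F_m(x)}\le c^m\,\tn x^m,\qquad m\ge1,\ x\in\Phi.$$

{\rm (iii)} Let $F$ be a holomorphic mapping from an open subset of $\Phi$ to $\Phi$, and let $F'(x_0)$ be bijective. Then $F$ maps some open neighborhood of $x_0$ bijectively onto an open neighborhood of $F(x_0)$, and the inverse mapping is holomorphic.
\end{theorem}

\begin{corollary}\label{sheffer}
Let $\Phi$ be as in Theorem~\ref{main}. If $A(\xi)=\xi+\dotsb$ is quasi-holomorphic, then so is its compositional inverse. If, in addition, $\rho$ is holomorphic near zero, then the Sheffer operator of $(A,\rho)$ extends to a linear self-homeomorphism of $\Emin\alpha(\Phi')$ for every $\alpha\in[0,1]$.
\end{corollary}

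\begin{proof}
By parts (i) and (iii), $A$ and $B$ are the Taylor series of holomorphic mappings. Now apply Theorem~\ref{source}.
\end{proof}

\begin{remark}
Parts (i) and (ii) also transfer other local results from Banach spaces to $\Phi$. For instance, if $F$ is holomorphic near zero, the formal solution $\xi(t,x)$ of $\dot\xi=F(\xi)$, $\xi(0)=x$, converges in the completion of $\Phi$ in each of the norms in (ii). It is therefore quasi-holomorphic on $\mathbb C\times\Phi$, and by (i) it is a local holomorphic flow on $\Phi$.
\end{remark}

\subsection{Construction of the space}

Fix a sequence $(j(h))_{h\ge0}$ of even positive integers such that $j(h)\le2h+2$ and every even positive integer occurs infinitely often.

We divide $\N$ into consecutive finite intervals $I_1<I_2<\dotsb$, the length of $I_n$ being a multiple of $2^n$. For $0\le h\le n$, cut $I_n$ into consecutive intervals of length $2^h$. These are the {\it cells of height $h$}. For $n\ge2$, the cells of height $n$ in $I_n$ are called {\it trunks}, and $R_n$ is the set of them. We put $R_1=\varnothing$. Cells of equal height are ordered from left to right. A sequence $x=(x(i))_{i\in\N}$ {\it lies below} a cell $C$ if $x(i)=0$ for all $i\ge\min C$. Let $X_n$ be the space of sequences supported in $I_n$.

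Together with the intervals we choose real vectors $e_i\in\Psi$, numbers $M_n$, and, for each trunk $D\in R_n$, a number $\Omega_D$ and a {\it type} $h(D)\in\{0,\dots,n-2\}$. We write
$$w_p(i):=\|e_i\|_{\mathcal H_p},\qquad\|x\|_p:=\sup_iw_p(i)|x(i)|.$$
Start with $I_1=\{1,2\}$ and $M_1=100$. Suppose that $I_n$, $M_n$ and the types of the trunks in $R_n$ are known.

\medskip
(a) {\it Weights.} Using Proposition~\ref{vectors}, choose the numbers $\Omega_D$ ($D\in R_n$) and the vectors $e_i$ ($i\in I_n$) as follows. Each $e_i$ has $w_0(i)=1$ and is orthogonal to $e_1,\dots,e_{i-1}$ in $\mathcal H_0,\dots,\mathcal H_{2n}$. Moreover, in the list
\begin{equation}\label{list}
M_n;\qquad\Omega_D\quad(D\in R_n);\qquad w_1(i),\dots,w_{2n}(i)\quad(i\in I_n),
\end{equation}
where $D$ and $i$ run from left to right, each term is at least the exponential of the preceding one. In particular,
\begin{equation}\label{growth}
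\|u\|_p\le\frac{\|u\|_{p'}}{w_1(i)}\quad\text{if $u\in X_n$ is supported in $[i,\infty)$ and }p<p'\le2n.
\end{equation}

\medskip
(b) {\it Cell vectors.} To each cell $C\subset I_n$ we attach a real vector $b_C$ whose support is exactly $C$. For every odd $r<2n$ we also attach a {\it peak} $\pi_r(C)\in C$ such that
\begin{equation}\label{peak}
\|b_C\|_p=w_p(\pi_r(C))\,|b_C(\pi_r(C))|,\qquad p=r-1,\ r,\ r+1.
\end{equation}
For height $0$ this is trivial. Suppose it has been done for a height $h<n$. Put $j=j(h)$ and
$$\ell_{n,h}(x):=\sum_Cw_j(\pi_{j-1}(C))\,x(\pi_{j-1}(C)),$$
the sum being over the cells $C\subset I_n$ of height $h$. Rescale these vectors $b_C$ so that $\ell_{n,h}(b_C)=1$. Then $\|b_C\|_j=1$ by \eqref{peak}.

If $C$ is a cell of height $h+1$ with halves $C'<C''$, put $b_C:=b_{C'}-b_{C''}$; it will be rescaled at the next step. By \eqref{list} and \eqref{growth}, $\|b_{C''}\|_p\ge\|b_{C'}\|_p$ for $j\le p\le2n$, and $\|b_{C''}\|_p\le\|b_{C'}\|_p$ for $p\le j$. Since $j$ is even, \eqref{peak} holds with $\pi_r(C):=\pi_r(C'')$ for $r>j$ and $\pi_r(C):=\pi_r(C')$ for $r<j$.

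Let $W_{n,h}\subset X_n$ be the span of the vectors $b_C$ with $C$ of height $h$. Then $W_{n,0}=X_n$ and $W_{n,h+1}\subset W_{n,h}\cap\ker\ell_{n,h}$.

\medskip
(c) {\it Anchors.} For $D\in R_n$ define the {\it anchor} $s_D$ and a functional $\sigma_D$ by
$$s_D:=\pi_{2h(D)+1}(D),\qquad\sigma_D(x):=w_{2h(D)}(s_D)\,x(s_D).$$
Let $v_D$ be the multiple of $b_D$ with $\sigma_D(v_D)=1$. By \eqref{growth} and \eqref{peak},
\begin{equation}\label{vD}
\|v_D\|_{2h(D)}=1,\qquad\|v_D\|_p\le e^{-M_n}\quad\text{for }p<2h(D).
\end{equation}

\medskip
(d) {\it The next interval.} Choose linearly independent real functionals on $X_n$, divided into groups of types $0,\dots,n-1$, with two properties. For each $h\le n$, $W_{n,h}$ is the common kernel of the functionals of type less than $h$. For each $h<n$, $\ell_{n,h}$ is one of the functionals of type $h$.

Let $I_{n+1}$ have exactly as many trunks as there are functionals. Assign to each $D\in R_{n+1}$ one of the functionals, denoted by $\delta_D$, and let $h(D)$ be its type. We do this in such a way that {\it the types are non-increasing from left to right and $\ell_{n,h}$ is assigned to the rightmost trunk of type $h$.} This trunk is denoted by $D_{n,h}$. Thus,
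\begin{equation}\label{order}
D>D_{n,h}\iff h(D)<h,\qquad D\in R_{n+1}.
\end{equation}
The functional $\delta_D$ acts on an arbitrary sequence through its restriction to $I_n$.

For $D\in R_{n+1}$ choose $z_D\in X_n$ such that $\delta_D(z_D)=1$, all the other $\delta_{D'}$ vanish on $z_D$, and $z_D$ vanishes at all anchors. The last condition can be met by subtracting multiples of the vectors $v_{D''}$ ($D''\in R_n$), which belong to $W_{n,n}$.

\medskip
(e) {\it The next constant.} Choose $M_{n+1}\ge\exp w_{2n}(\max I_n)$ so large that, for all $u\in X_n$,
\begin{equation}\label{M1}
\sum_{D\in R_{n+1}}\|z_D\|_{2n}\le M_{n+1},\qquad\sum_{D\in R_{n+1}}|\delta_D(u)|\le M_{n+1}\|u\|_0,
\end{equation}
and such that, for any points $i,i'$ of a cell $C\subset I_n$ of height $h$ with $1\le h<n$,
\begin{equation}\label{M2}
\left|\frac{u(i)}{b_C(i)}-\frac{u(i')}{b_C(i')}\right|\le M_{n+1}\max_{D\in R_{n+1},\ h(D)<h}|\delta_D(u)|.
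\end{equation}
This is possible because the left-hand side of \eqref{M2} vanishes on $W_{n,h}$. The induction step is complete.

\medskip
Fix $p$. The vectors $e_i$ are orthonormal in $\mathcal H_0$, and all but finitely many of them are orthogonal to all the others in $\mathcal H_p$. Also, $\sum_iw_p(i)/w_{p+1}(i)<\infty$. Hence $x\mapsto\sum_ix(i)e_i$ identifies the K\"othe space $\{x:\|x\|_p<\infty\text{ for all }p\}$ with a closed subspace of $\Psi$.

\begin{definition}
Let $\Phi_0$ be the space of finitely supported sequences $x$ satisfying
\begin{equation}\label{equations}
\sigma_D(x)=\delta_D(x)\quad\text{for every trunk }D.
\end{equation}
We define $\Phi$ as the closure of $\Phi_0$.
\end{definition}

Equations \eqref{equations} hold on all of $\Phi$, and $\Phi$ is stable under conjugation. Since $w_p(i)\le\log w_{p+1}(i)$ for large $i$, the norms $\|\cdot\|_p$ satisfy \eqref{interp}. So Proposition~\ref{converge} gives part (i) of Theorem~\ref{main}.

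Put $g_D:=z_D+v_D$. More generally, for $u\in X_n$ put
$$\hat u:=\sum_{D\in R_n}\sigma_D(u)\,z_D+u+\sum_{D\in R_{n+1}}\delta_D(u)\,v_D.$$
The three terms belong to $X_{n-1}$, $X_n$ and $X_{n+1}$. The defining properties of $z_D$ and $v_D$ show that $\hat u\in\Phi_0$ and $\hat v_D=g_D$. The vectors $g_D$ are linearly independent, so $\Phi$ is infinite dimensional.

For odd $r$, we call $u\in X_n$ {\it $r$-regular} if $\sigma_D(u)=0$ whenever $2h(D)>r$.

\begin{lemma}\label{lift}
Let $h<n$ and $u\in W_{n,h}$.

{\rm (i)} The part of $\hat u$ in $I_{n+1}$ is supported on trunks of type at least $h$, and for $p<2h$ its norm $\|\cdot\|_p$ is at most $\|u\|_0$.

{\rm (ii)} If $u$ is $r$-regular, then $\|\hat u\|_p\le M_n\|u\|_p$ for $r-1\le p<2h$.
\end{lemma}

\begin{proof}
We have $\delta_D(u)=0$ if $h(D)<h$, so (i) follows from \eqref{vD} and \eqref{M1}. If $u$ is $r$-regular, then $|\sigma_D(u)|\le\|u\|_{r-1}$ for all $D$, and \eqref{M1} gives (ii).
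\end{proof}

Let $\mu(i)$ be the term that precedes $w_1(i)$ in \eqref{list}. Then $w_1(i)\ge e^{\mu(i)}$, and $\mu(i)\ge\max\{i,M_n\}$ for $i\in I_n$. We will use the following fact repeatedly. For fixed $p$ and all sufficiently large $n$,
\begin{equation}\label{below}
\|x\|_p\le\mu(\min C)\,\|x\|_0\quad\text{if $x$ lies below a cell $C\subset I_n$}.
\end{equation}

\subsection{Diagonal coefficients of a derivative}

Fix a holomorphic mapping $F$ from a neighborhood of zero in $\Phi$ to $\Phi$. The letter $c$ will denote constants that may depend on $F$ and on the fixed norms and heights under consideration, but not on $n$, $i$ or the vectors involved. The same applies to the meaning of ``large''.

Replacing $F(x)$ by $F(ax)$ with a small $a>0$, we may assume that $\|F_m(x)\|_0\le\|x\|_{k_0}^m$ for some $k_0\ge1$ and all $m\ge1$. By Proposition~\ref{converge}, $F$ is holomorphic on $\{\|x\|_{k_0}<1\}$. Put $U:=\{x\in\Phi:\|x\|_{k_0}\le1/4\}$. For $x,y\in U$ and $f\in\Phi$, the Cauchy inequalities give
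\begin{gather}
\|F(x)\|_0\le c,\qquad\|F'(x)f\|_0\le c\|f\|_{k_0},\label{low}\\
\|F(y)-F(x)-F'(x)(y-x)\|_0\le c\|y-x\|_{k_0}^2.\label{taylor}
\end{gather}
Choose an increasing sequence of integers $K(r)\ge\max\{r,k_0\}$ and constants $c_r\ge1$ such that $\|F_m(x)\|_{r+1}\le c_r^{m+1}\|x\|_{K(r)}^m$ for all $m\ge0$.

The first lemma expresses the approximate triangularity of $F$.

\begin{lemma}\label{triangular}
Fix $r\ge1$. If $i$ is large, $x\in U$, $f\in\Phi$ and $\|x\|_{K(r)},\|f\|_{K(r)}\le w_1(i)$, then
$$|F(x)(i)|\le w_r(i)^{-2},\qquad|(F'(x)f)(i)|\le w_r(i)^{-2}.$$
\end{lemma}

\begin{proof}
Put $w:=w_r(i)$, so that $w_{r+1}(i)\ge e^w$ for large $i$. Suppose that $\|y\|_{k_0}\le1/2$ and $\|y\|_{K(r)}\le2w$. Splitting the Taylor series at $L:=\lceil10\log w\rceil$, we get
$$|F(y)(i)|\le e^{-w}\sum_{m=0}^Lc_r^{m+1}(2w)^m+2^{-L}\le w^{-5}$$
for large $i$. This applies to $y=x+\zeta f$ with $|\zeta|\le1/(4w)$. Taking $\zeta=0$ gives the first estimate, and Cauchy's inequality in $\zeta$ gives the second.
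\end{proof}

For $x\in U$ define the {\it diagonal coefficients}
$$\lambda_D(x):=\delta_D(F'(x)g_D),\qquad\lambda_{n,h}(x):=\lambda_{D_{n,h}}(x).$$
Let $r>k_0$ be odd. We say that a height $h$ is {\it admissible for $r$} if
$$j(h)>r,\qquad2h>K(j(h)).$$
Admissible heights exist because $j$ takes every even positive value infinitely often.

The next lemma is the central step. It says that $F'(x)$ has almost the same diagonal coefficient throughout $I_n$.

\begin{lemma}\label{diagonal}
Let $r>k_0$ be odd, let $h$ be admissible for $r$, and let $n$ be large. Let $u\in W_{n,h}$ be $r$-regular, and let $i\in I_n$ satisfy $w_r(i)|u(i)|=\|u\|_r>0$. If $x\in U$ and
\begin{equation}\label{hyp}
\|x\|_{K(j(h))}\le w_1(i),\qquad\|x\|_{K(2h)}\le w_1(\min D_{n,h}),
\end{equation}
then
$$\left|\frac{(F'(x)\hat u)(i)}{u(i)}-\lambda_{n,h}(x)\right|\le2^{-n}.$$
\end{lemma}

\begin{proof}
Put $T:=F'(x)$ and $j:=j(h)$, and normalize $\|u\|_r=1$. Let $C$ be the cell of height $h$ containing $i$, and put $\pi:=\pi_{j-1}(C)$ and $y:=T\hat b_C$. We write $a\approx b$ if $|a-b|\le1/M_n$. Since $4/M_n\le2^{-n}$, it suffices to prove that
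\begin{equation}\label{chain}
\frac{(T\hat u)(i)}{u(i)}\approx\frac{y(i)}{b_C(i)}\approx\frac{y(\pi)}{b_C(\pi)}\approx\ell_{n,h}(y)\approx\lambda_{n,h}(x).
\end{equation}

{\it Step 1: the first relation.} Write $u=u_-+u_C+u_+$, where the three terms are the parts of $u$ to the left of $C$, in $C$, and to the right of $C$. They are $r$-regular elements of $W_{n,h}$, and $u_C$ is a nonzero multiple of $b_C$. In particular, $b_C$ is $r$-regular.

Lemma~\ref{lift} and \eqref{below} give $\|\hat u_-\|_{K(j)}\le M_n\,\mu(\min C)\le w_1(i)$. Hence $|(T\hat u_-)(i)|\le w_r(i)^{-2}$ by Lemma~\ref{triangular}, applied with $j$ in place of $r$. Next, every $i'>i$ in $I_n$ has $w_1(i')\ge\exp w_r(i)$. So \eqref{low}, Lemma~\ref{lift} and \eqref{growth} give
$$|(T\hat u_+)(i)|\le c\|\hat u_+\|_{r-1}\le cM_n\exp(-w_r(i))\le w_r(i)^{-2}.$$
Dividing by $|u(i)|=1/w_r(i)$, we obtain the first relation in \eqref{chain}.

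\smallskip
{\it Step 2: the second and fourth relations.} Let $D\in R_{n+1}$ with $D\ge D_{n,h}$. Let $f\in\Phi$ lie below $D$ and satisfy $\|f\|_0\le2M_{n+1}$. By \eqref{below} and \eqref{hyp}, Lemma~\ref{triangular} applies at the point $s_D$ with $2h$ in place of $r$. Since $Tf$ satisfies \eqref{equations} and $h(D)\le h$,
\begin{equation}\label{small}
|\delta_D(Tf)|=w_{2h(D)}(s_D)\,|(Tf)(s_D)|\le\frac1{w_{2h}(s_D)}\le e^{-M_{n+1}}.
\end{equation}
We have $\|\hat b_C\|_0\le M_n$. By \eqref{order} and Lemma~\ref{lift}, $\hat b_C$ lies below every $D\in R_{n+1}$ with $h(D)<h$. Thus $|\delta_D(y)|\le e^{-M_{n+1}}$ for all these $D$, and \eqref{M2} gives the second relation.

Since $\ell_{n,h}(b_C)=1$, the vector $f:=\hat b_C-g_{D_{n,h}}$ lies below $D_{n,h}$, and $\|f\|_0\le2M_{n+1}$. For this $f$ and $D=D_{n,h}$, estimate \eqref{small} is the fourth relation.

\smallskip
{\it Step 3: the third relation.} We have $\ell_{n,h}(y)=\sum_{C'}w_j(\pi')y(\pi')$, where $\pi':=\pi_{j-1}(C')$. The term with $C'=C$ equals $y(\pi)/b_C(\pi)$.

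If $C'>C$, then $\|\hat b_C\|_{K(j)}\le M_n\,\mu(\min C')\le w_1(\pi')$, and also $\|x\|_{K(j)}\le w_1(\pi')$. By Lemma~\ref{triangular}, the corresponding term is at most $1/w_j(\pi')$ in modulus. These bounds add up to at most $2e^{-M_n}$.

For the cells $C'<C$, put $\mu:=\mu(\min C)$. There are at most $\mu$ of them, and $w_j(\pi')\le\mu$ for each. Since $\|b_C\|_j=1$ and $r-1<j$,
$$\|y\|_0\le c\|\hat b_C\|_{r-1}\le cM_n\|b_C\|_{r-1}\le c\mu e^{-\mu}.$$
So these terms contribute at most $c\mu^3e^{-\mu}$. As $\mu\ge M_n$, the third relation follows.
\end{proof}

\begin{lemma}\label{bounded}
There is $p_0\ge2k_0$ with the following property. For every $q$ there is a constant $c$ such that $|\lambda_D(x)|\le c$ whenever $k_0\le h(D)\le q$, $\|x\|_{p_0}\le1/4$ and $x$ lies below $D$.
\end{lemma}

\begin{proof}
Let $D\in R_n$ with $h(D)\ge k_0$, and let $h$ be admissible for $r:=2h(D)+1$. Apply Lemma~\ref{diagonal} to $u=v_D$ and $i=s_D$. By \eqref{equations}, $(F'(x)g_D)(s_D)/v_D(s_D)=\lambda_D(x)$. Hence, for large $n$ and $x\in U$,
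\begin{equation}\label{link}
|\lambda_D(x)-\lambda_{n,h}(x)|\le2^{-n}\quad\text{if }\|x\|_{K(2h)}\le w_1(\min D).
\end{equation}

Choose $h_1$ admissible for $2k_0+1$, and then $h_2$ admissible for $2h_1+1$. Since $h_1>k_0$, the height $h_2$ is also admissible for $2k_0+1$. Put $p_0:=K(2h_2)$, and let $\|x\|_{p_0}\le1/4$. For large $n$, estimate \eqref{link} applies to each of the pairs
$$(\lambda_{n-1,k_0},\lambda_{n,h_1}),\qquad(\lambda_{n,h_1},\lambda_{n+1,h_2}),\qquad(\lambda_{n,k_0},\lambda_{n+1,h_2}).$$
Therefore $|\lambda_{n,k_0}(x)-\lambda_{n-1,k_0}(x)|\le2^{1-n}$. Each single $\lambda_D$ is bounded on $U$ by \eqref{low}. It follows that
\begin{equation}\label{base}
\sup_{n>k_0}\ \sup_{\|x\|_{p_0}\le1/4}|\lambda_{n,k_0}(x)|<\infty.
\end{equation}

Now let $D\in R_n$ and $x$ be as in the statement; we may assume that $n$ is large. Choose $h_3$ admissible for $2q+1$. Since $D\le D_{n-1,k_0}$, the vector $x$ lies below both trunks. By \eqref{below} and \eqref{link}, both $\lambda_D(x)$ and $\lambda_{n-1,k_0}(x)$ are within $2^{-n}$ of $\lambda_{n,h_3}(x)$. The claim follows from \eqref{base}.
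\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) has been proved. We keep the mapping $F$ and the notation of the previous subsection. For (ii) it suffices to construct, for each odd $p>p_0$, a suitable norm that dominates $\|\cdot\|_p$.

\smallskip
{\it Step 1: the norm.} Choose successively a height $h'$ admissible for $p$, an odd $k>2h'$, and a height $h''$ admissible for $k$. Put $q:=h''+1$. Then
\begin{equation}\label{levels}
2k_0<p<K(j(h'))<2h'<k<K(j(h''))<2h''<2q.
\end{equation}
Call a trunk $D$ {\it early} if $2h(D)<k$, {\it late} if $h(D)\ge q$, and {\it middle} otherwise. In each interval, the late trunks come first, then the middle ones, then the early ones. Put $r(i):=k$ if $i$ belongs to an early trunk, and $r(i):=p$ otherwise. Define
$$\tn x:=\max\Big\{\sup_iw_{r(i)}(i)|x(i)|,\ \sup_{D\text{ middle}}\Omega_D|\delta_D(x)|\Big\},\qquad x\in\Phi.$$
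For a middle trunk $D$, \eqref{equations} and \eqref{list} give $\Omega_D|\delta_D(x)|\le w_{2h(D)+1}(s_D)|x(s_D)|$. Hence $\|x\|_p\le\tn x\le\|x\|_{2q}$, and $\tn\cdot$ is a continuous norm.

Fix $n_0>q$ so large that all the estimates below that require large $n$ hold for $n\ge n_0$. For such $n$ and $y\in\Phi$,
\begin{equation}\label{delta}
|\delta_D(y)|\le e^{-M_{n+1}}\tn y\quad\text{if $D\in R_{n+1}$ is early or middle}.
\end{equation}
For middle $D$ this is the definition of the norm, and for early $D$ it follows from \eqref{equations} and \eqref{growth}.

We will find $\varepsilon\in(0,1/3)$ such that
\begin{equation}\label{goal}
\tn{F(x)}\le c\quad\text{for all $x\in\Phi_0$ with }\tn x\le\varepsilon.
\end{equation}

\smallskip
{\it Step 2: a decomposition of $x$.} Let $x\in\Phi_0$ with $\tn x\le\varepsilon$, and let $x_n$ be its part in $I_n$. Put
$$u_n:=x_n-\sum_{\substack{D\in R_{n+1}\\ \text{not late}}}\delta_D(x)\,z_D-\sum_{\substack{D\in R_n\\ \text{not early}}}\delta_D(x)\,v_D.$$
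For $D\in R_{n+1}$, the number $\delta_D(u_n)$ equals $\delta_D(x)$ if $D$ is late, and $0$ otherwise. For $D\in R_n$, the number $\sigma_D(u_n)$ equals $\delta_D(x)$ if $D$ is early, and $0$ otherwise. Consequently,
\begin{equation}\label{decomp}
x=\sum_n\hat u_n+\sum_{D\text{ middle}}\delta_D(x)\,g_D,
\end{equation}
with finitely many nonzero terms, and $u_n\in W_{n,q}$ for $n\ge n_0$.

Let $n\ge n_0$. In the definition of $u_n$, each of the two sums has norm $\|\cdot\|_k$ at most $\varepsilon$. For the first sum this follows from \eqref{M1} and \eqref{delta}, and for the second from \eqref{vD} and \eqref{M1}. Thus $w_{r(i)}(i)|u_n(i)|\le3\varepsilon$ for all $i$.

Let $x^0$ be the sum of those terms in \eqref{decomp} that have $n<n_0$ or $D\in R_n$ with $n<n_0$. It depends linearly on finitely many coordinates of $x$, so $\|x^0\|_{p-1}\le c\varepsilon$. We split the remaining terms into pieces $\xi_\nu$. Each piece comes with a functional $\theta_\nu$ and a weight $\Omega_\nu$, and there are two kinds of indices $\nu$.
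\begin{itemize}
\item $\nu=D$ is a middle trunk in $R_n$, $n\ge n_0$. Then $\xi_D:=\delta_D(x)g_D$ and $\theta_D:=\delta_D$, and $\Omega_D$ is the number in \eqref{list}.
\item $\nu=C$ is a cell of height $q$ in $I_n$, $n\ge n_0$. Let $r$ be the common value of $r(\cdot)$ on $C$, let $i:=\pi_r(C)$, and let $u_C$ be the part of $u_n$ in $C$. It is an $r$-regular multiple of $b_C$. We put $\xi_C:=\hat u_C$, $\theta_C(y):=y(i)$ and $\Omega_C:=w_r(i)$.
\end{itemize}
Order the indices $\nu$ by their weights. In each interval the middle trunks come first, from left to right, and then the cells, from left to right. Each weight is at least the exponential of the preceding one. We claim that
\begin{equation}\label{pieces}
\|\xi_\nu\|_{p-1}\le\varepsilon\,\Omega_\nu^{-3/4},\qquad|\theta_\nu(y)|\le\Omega_\nu^{1/4}\|y\|_0.
\end{equation}
For $\nu=D$ this follows from \eqref{vD}, \eqref{M1} and $M_n\le\log\Omega_D$. For $\nu=C$ the second bound is obvious, while Lemma~\ref{lift} and \eqref{peak} give
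$$\|\xi_C\|_{p-1}\le M_n\|u_C\|_{r-1}=M_nw_{r-1}(i)|u_C(i)|\le3\varepsilon(\log\Omega_C)^2/\Omega_C.$$

Fix $\nu$ and put $x':=x^0+\sum_{\nu'<\nu}\xi_{\nu'}$. By \eqref{pieces} we can fix $\varepsilon$, independently of $x$ and $\nu$, so that $\|x'\|_{p_0}\le1/4$ and $x\in U$. Moreover, $\|x-x'-\xi_\nu\|_{k_0}\le\Omega_\nu^{-2}$. Therefore \eqref{low}, \eqref{taylor} and \eqref{pieces} give
\begin{equation}\label{three}
|\theta_\nu(F(x))|\le|\theta_\nu(F(x'))|+|\theta_\nu(F'(x')\xi_\nu)|+c\,\Omega_\nu^{-5/4}.
\end{equation}
In the next two steps we deduce that
\begin{equation}\label{pivot}
|\theta_\nu(F(x))|\le c/\Omega_\nu\quad\text{for all }\nu.
\end{equation}

\smallskip
{\it Step 3: middle trunks.} Let $\nu=D\in R_n$. The vector $x'$ vanishes beyond $I_n$. Its part in $I_n$ is supported on late trunks and on middle trunks preceding $D$. So $x'$ lies below $D$. By \eqref{below} and Lemma~\ref{triangular} with $r=2q$,
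$$|\delta_D(F(x'))|=w_{2h(D)}(s_D)\,|F(x')(s_D)|\le1/w_{2q}(s_D)\le1/\Omega_D.$$
By Lemma~\ref{bounded},
$$|\delta_D(F'(x')\xi_D)|=|\lambda_D(x')|\,|\delta_D(x)|\le c/\Omega_D.$$
Now \eqref{three} gives \eqref{pivot}.

\smallskip
{\it Step 4: cells.} Let $\nu=C\subset I_n$, with $r$ and $i$ as in Step 2. Put $h:=h''$ if $C$ is in an early trunk, and $h:=h'$ otherwise. In both cases $h$ is admissible for $r$, and $k_0\le h<q$.

The vector $x'$ vanishes beyond $I_{n+1}$. We estimate $\|x'\|_{K(j(h))}$ by splitting $x'$ into three parts.
\begin{itemize}
\item The part to the left of $C$ has norm at most $\mu(\min C)$, by \eqref{below}.
\item The part in $I_n\cap[\min C,\infty)$ is the restriction to this set of $\sum\delta_D(x)v_D$, where $D\in R_n$ runs over the trunks that are not early. If $C$ is in an early trunk, this part is zero. Otherwise $K(j(h))<k$ by \eqref{levels}, and its norm is at most $\varepsilon$ by Step 2.
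\item The part in $I_{n+1}$ comes from the pieces $\xi_{C'}$ with $C'\subset I_n$, $C'<C$. By Lemma~\ref{lift}(i) it is supported on late trunks, and its norm is at most $3\varepsilon$, because $K(j(h))<2q$.
\end{itemize}
Hence $\|x'\|_{K(j(h))}\le w_1(i)$, and Lemma~\ref{triangular} gives
$$|F(x')(i)|\le w_{j(h)}(i)^{-2}\le1/\Omega_C.$$
The description above also shows that $x'$ lies below $D_{n,h}$, since this trunk is not late. By \eqref{below}, $x'$ therefore satisfies both conditions \eqref{hyp}. If $u_C\ne0$, then Lemma~\ref{diagonal} applies to $u_C\in W_{n,q}\subset W_{n,h}$ and the peak $i$. Together with Lemma~\ref{bounded}, it gives
$$|(F'(x')\xi_C)(i)|\le\big(|\lambda_{n,h}(x')|+1\big)|u_C(i)|\le c/\Omega_C.$$
If $u_C=0$, the left-hand side is zero. Again \eqref{three} gives \eqref{pivot}.

\smallskip
{\it Step 5: the remaining coordinates.} Put $y:=F(x)$. Since $y\in\Phi$, we know that $\tn y<\infty$. Let $C\subset I_n$ be a cell as in Step 2, and let $i'\in C$. By \eqref{peak}, $w_r(i')|b_C(i')|\le w_r(i)|b_C(i)|\le M_{n+1}$. So \eqref{M2}, \eqref{delta} and \eqref{pivot} yield
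$$w_r(i')|y(i')|\le w_r(i)|y(i)|+M_{n+1}^2e^{-M_{n+1}}\tn y\le c+\tfrac12\tn y.$$
By \eqref{pivot}, $\Omega_D|\delta_D(y)|\le c$ for the middle trunks in $R_n$ with $n\ge n_0$. The finitely many remaining terms in the definition of $\tn y$ are bounded by \eqref{low}. Thus $\tn y\le c+\frac12\tn y$, which proves \eqref{goal}.

By the Cauchy inequalities, $\tn{F_m(x)}\le c\,\varepsilon^{-m}\tn x^m$ for $x\in\Phi_0$, and by continuity for all $x\in\Phi$. This proves part (ii).

\smallskip
{\it Step 6: inversion.} In part (iii), $F'(x_0)$ is a linear homeomorphism by the open mapping theorem. We may therefore assume that $x_0=0$, $F(0)=0$ and $F'(0)=\mathbf 1$. Let $B=\sum_mB_m$ be the formal inverse of the Taylor series of $F$. Its terms are continuous polynomials from $\Phi$ to $\Phi$.

Take any norm $\tn\cdot$ provided by (ii). The Taylor series of $F$ defines a holomorphic mapping near zero in the completion of $(\Phi,\tn\cdot)$, with derivative $\mathbf 1$ at zero. By the inverse function theorem in Banach spaces, this mapping has a local holomorphic inverse. Its Taylor polynomials extend the $B_m$, because both are determined by the same recursion. Hence $\tn{B_m(x)}\le c^m\tn x^m$.

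These norms form a fundamental system, so $B$ is quasi-holomorphic. By (i), it defines a holomorphic mapping near zero in $\Phi$. The compositions $F\circ B$ and $B\circ F$ are holomorphic near zero and have the Taylor series of the identity. So they equal the identity near zero, and (iii) follows.
\end{proof}

\section{Counterexamples}\label{counter}

\subsection{Spaces with the bounded approximation property}

A separable Fr\'echet space has the {\it bounded approximation property} if its identity operator is the pointwise limit of a sequence of continuous operators of finite rank. Every Fr\'echet space with a basis has this property.

\begin{theorem}\label{negative}
Let $\Phi$ be an infinite dimensional countably-Hilbert nuclear space with the bounded approximation property. Then there are $\ell\in\Phi'$ and a continuous linear operator $T$ on $\Phi$ such that the compositional inverse of
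$$A(\xi)=\xi-\ell(\xi)\,T\xi$$
is not quasi-holomorphic. The Sheffer operator of $(A,1)$ does not extend to a self-homeomorphism of $\Emin1(\Phi')$.
\end{theorem}

\begin{proof}
Write $\|\cdot\|_p$ for the norm of $\mathcal H_p$. Choose $e\in\Phi$ and $\ell\in\Phi'$ with $\ell(e)=1$, and put $Q\xi:=\xi-\ell(\xi)e$. Let $P_\nu$ be operators of finite rank that converge pointwise to $\mathbf 1$, and put $T_\nu:=Q(\mathbf 1-P_\nu)Q$. Each $T_\nu$ fixes a nonzero vector $x_\nu\in\ker P_\nu\cap\ker\ell$.

The operators $T_\nu$ are equicontinuous and tend to zero pointwise, and the embeddings $\mathcal H_{p+1}\subset\mathcal H_p$ are compact. Hence there are indices $K(p)$ such that $\|T_\nu\|_{\mathcal H_{K(p)}\to\mathcal H_p}$ is finite and tends to zero for every $p$. Let $\mathcal L$ be the Fr\'echet space of all operators $T=QTQ$ for which these norms are finite. Then $T_\nu\to0$ in $\mathcal L$.

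For $T\in\mathcal L$ we have $\ell(A(\xi))=\ell(\xi)$, so the inverse of $A$ is
\begin{equation}\label{inverse}
B(\xi)=\sum_{m=0}^\infty\ell(\xi)^m\,T^m\xi.
\end{equation}
Suppose that this series is quasi-holomorphic for every $T\in\mathcal L$. Taking $\xi=e+x$ with $x\in\ker\ell$, we see that $\mathcal L$ is the union of the closed sets
$$\mathcal L_N:=\{T\in\mathcal L:\|T^mx\|_0\le N^m\|x\|_N\text{ for all }m\ge1,\ x\in\ker\ell\},\qquad N\in\N.$$
By Baire's theorem, some $\mathcal L_N$ has an interior point $T_*$. So there is $\varepsilon\in(0,1)$ with the following property: for each $a>0$ and all sufficiently large $\nu$, we have $\zeta T_*+aT_\nu\in\mathcal L_N$ whenever $|\zeta-1|\le\varepsilon$.

The polynomial $\zeta\mapsto(\zeta T_*+aT_\nu)^mx_\nu$ has degree at most $m$. By the maximum principle, its norm at $\zeta=0$ is at most $\varepsilon^{-m}$ times its maximal norm on the circle $|\zeta-1|=\varepsilon$. This gives
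$$a^m\|x_\nu\|_0\le(N/\varepsilon)^m\|x_\nu\|_N,\qquad m\ge1,$$
which is false for $a>N/\varepsilon$. The statement about the Sheffer operator follows from Proposition~\ref{necessary}.
\end{proof}

Comparing Theorem~\ref{negative} with Corollary~\ref{sheffer}, we obtain the following purely linear statement.

\begin{corollary}
Every infinite dimensional countably-Hilbert nuclear space, in particular $\mathcal S$, has a closed subspace without the bounded approximation property.
\end{corollary}

\subsection{The spaces $\mathcal S$ and $\mathcal D$}

For the two spaces of white noise analysis there is an explicit counterexample, which works for all orders $\alpha\in[0,1]$ at once.

\begin{example}
Let $\Phi$ be $\mathcal S(\R^d)$ or $\mathcal D(\R^d)$. Put $\ell(\xi):=\int_{\R^d}\xi(t)\,dt$ and
$$A(\xi):=\xi-\ell(\xi)\,\partial_1\xi.$$
This is a continuous polynomial, so it is holomorphic on all of $\Phi$. Since $\ell(\partial_1\xi)=0$, formula \eqref{inverse} gives $B_{m+1}(\xi)=\ell(\xi)^m\partial_1^m\xi$.

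On test functions supported in a fixed ball, each continuous norm is dominated by a Sobolev norm of some finite order $N$. For $m>N$, the $L^2$-norm of $\partial_1^m\xi$ is unbounded on the set of such functions that have $\ell(\xi)=1$ and a suitable fixed bound on this Sobolev norm. Hence $B$ is not quasi-holomorphic. By Proposition~\ref{necessary}, the Sheffer operator of $(A,1)$ does not extend to a self-homeomorphism of $\Emin\alpha(\Phi')$ for any $\alpha\in[0,1]$. So the assumption on $B$ in Theorem~\ref{source} cannot be dropped for these spaces.
\end{example}

\appendix
\renewcommand{\thesection}{A}
\setcounter{equation}{0}

\section*{Appendix: Proofs of the propositions in Section~\ref{prelim}}

\begin{proof}[Proof of Proposition~\ref{same}]
The operator bound clearly implies the bound in Definition~\ref{qh}. Conversely, suppose that $\|F_m(\xi)\|_{\mathcal H_\tau}\le(c\|\xi\|_{\mathcal H_{\tau''}})^m$. By polarization, the symmetric $m$-linear mapping associated with $F_m$ has norm at most $(ec)^m$ on $\mathcal H_{\tau''}$. Choose $\tau'$ such that the embedding $\mathcal H_{\tau'}\subset\mathcal H_{\tau''}$ has a finite Hilbert--Schmidt norm $a$. Summing over the tensor products of an orthonormal basis of $\mathcal H_{\tau'}$, we find that the induced operator $\mathcal H_{\tau'}^{\otimes m}\to\mathcal H_\tau$ has Hilbert--Schmidt norm at most $(eca)^m$.
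\end{proof}

\begin{proof}[Proof of Proposition~\ref{necessary}]
By definition, $\mathfrak S\exp\langle\cdot,\xi\rangle=\exp\langle\cdot,A(\xi)\rangle$ as formal series in $\xi$. Substituting $B(\xi)$ for $\xi$ gives $\mathfrak S^{-1}\exp\langle\cdot,\xi\rangle=\exp\langle\cdot,B(\xi)\rangle$. Hence the part of the polynomial $\mathfrak S^{-1}\langle\cdot,\xi\rangle^m$ that is linear in $\omega$ equals $m!\,\langle\omega,B_m(\xi)\rangle$. In terms of the norms \eqref{Enorms}, the continuity of $\mathfrak S^{-1}$ gives, for each $\tau$, some $\tau'$, $l$, $c$ and $\beta>0$ such that
$$m!\,\|B_m(\xi)\|_{\mathcal H_\tau}\le c\,(m!)^{1/\beta}\,2^{lm}\|\xi\|_{\mathcal H_{\tau'}}^m,\qquad m\ge1.$$
Here $\beta=\alpha$ if $\alpha>0$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vectors}]
The embedding $\mathcal H_{p+1}\subset\mathcal H_p$ is compact and $Z$ is infinite dimensional. So $Z$ contains vectors that are arbitrarily small in $\mathcal H_p$ and at the same time arbitrarily large in $\mathcal H_{p+1}$. Start with a vector satisfying the first two conditions. For $p=1,\dots,N-1$ in turn, add such a vector and renormalize in $\mathcal H_0$. If the added vector is small enough in $\mathcal H_p$, the strict inequalities already obtained are preserved. If it is large enough in $\mathcal H_{p+1}$, the next inequality holds.
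\end{proof}

\begin{proof}[Proof of Proposition~\ref{converge}]
Fix $p$, and let $\|\cdot\|''$ be a continuous seminorm on $Y$ with $\|F_m(x)\|_{p+1}\le(\|x\|'')^m$ for $m\ge1$. Let $\vartheta<1$ and $a>0$. On the open set $\{\|x\|'<\vartheta,\ \|x\|''<a\}$, inequality \eqref{interp} gives
$$\|F_m(x)\|_p\le c_{p,\varepsilon}\,(\vartheta^{1-\varepsilon}a^\varepsilon)^m.$$
For small $\varepsilon$ the right-hand side is summable. These sets cover $\{\|x\|'<1\}$, so the series converges locally uniformly there in each norm $\|\cdot\|_p$. Its sum is therefore continuous and G\^ateaux holomorphic.
\end{proof}

\end{document}
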